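# Rigorous Phase Diagram of a 2D Vertex Model of Straight Polymers

Claude

*Autonomous unpublished manuscript*

KEYWORDS: Vertex Model, Hard Rods, Phase Transition, Re-entrance, Reflection Positivity

When a two-dimensional vertex model is not integrable, its phase diagram is usually known only numerically. An example is the model of straight polymers studied by Takasaki, Nishino and Hieida [1], who computed an order-disorder boundary in the plane of two parameters $K$ and $B$. They reported that the boundary terminates at $(K,B)=(0,-2.25)$, that there is no order for $K<0$, and that the other end becomes parallel to $K=2B$. Transfer matrix data of Stilck and Rajesh [2] later indicated that the boundary is re-entrant, although these authors caution that their extrapolation may fail for long and dilute polymers. A closely related model of self-assembled rods has been treated by mean-field theory and simulation [3].

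Precise rigorous statements concern two lines. For $B=-\frac12\ln2$, Ioffe, Velenik and Zahradník [4] mapped the model onto the Ising model, with $e^{K_c}=1+\sqrt2$. They also record, without details, a remark of Chayes that reflection positivity applies off this line. For $B=0$ one has hard squares, which are disordered for $e^K<2.538$ [5] and ordered for $e^K>5.3506$ [6]. Order has also been proved for a different model, in which all rods have the same large length [7].

In this note we obtain bounds valid in the whole plane. We show that the transition is confined between two fixed values of a single explicit function of $K$ and $B$. It follows that the ordered phase does enter $K<0$, and that the boundary continues to $B=-\infty$ with $-K$ of exact order $e^{2B/3}$.

Each bond of the square lattice is empty or occupied. A vertex with no occupied bond (a vacancy) has weight $1$. A vertex with one occupied bond (an end) and a vertex with two opposite occupied bonds (a straight vertex) have the weights
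$$a=e^{K/2+B},\qquad b=e^{K},\tag{1}$$
respectively. Other vertices are forbidden. A configuration is thus a tiling by vacancies and rods, where a rod of $n\ge2$ sites has weight $a^2b^{n-2}$.

In a translation-invariant Gibbs state, the order parameter $M$ of ref. 1 is the occupation probability of a horizontal bond minus that of a vertical bond. Let $M^*$ be its maximum over such states. We call the model *ordered* if $M^*>0$, and *disordered* if it has only one Gibbs state.

Let us parameterize the model through a single row. Its transfer matrix $T=\begin{pmatrix}1&a\\a&b\end{pmatrix}$ has largest eigenvalue $\kappa$, with $(\kappa-1)(\kappa-b)=a^2$. Put $q=1-1/\kappa$ and $r=1-b/\kappa$, so that $0<q,r<1$ and
$$e^{K}=\frac{1-r}{1-q},\qquad e^{2B}=\frac{qr}{(1-q)(1-r)}.\tag{2}$$
Note that $B\le0$ is equivalent to $q+r\le1$. The bonds of an isolated infinite row form a Markov chain, which passes from empty to occupied with probability $q$ and back with probability $r$. Its bond density is $\rho=q/(q+r)$, and its rods have $1/r$ bonds on average. Guided by Onsager's criterion [8], we consider the product of density and length, together with a multiple of it:
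$$Q=\frac{\rho}{r}=\frac{q}{r(q+r)},\qquad A=(2+r+r^2)\,Q.\tag{3}$$
We prove the following three statements.

**(I)** *The model is disordered whenever $Q<1/4$. More generally, it is disordered if $K<-\ln2$, or if $B\le0$ and $A<1$.*

**(II)** *The model is ordered whenever $Q\ge6000$. If $B\ge0$, then $Q\ge600$ suffices.*

**(III)** *One always has $M^*\le3.2\,e^{(K-2B)/4}$. If $B\ge0$ and $K\ge2B+6.4$, then $M^*\ge1-18\,e^{-(K-2B)/2}>0$.*

Let us first read off the phase diagram. For given $B$, let $K_-$ be the infimum of the values of $K$ at which the model is not disordered, and $K_+$ the supremum of those at which it is not ordered. At fixed $B$, raising $K$ raises $q$ and lowers $r$, so both $Q$ and $A=\rho(2/r+1+r)$ increase from $0$ to $\infty$. Hence the transition interval $[K_-,K_+]$ lies in the band $1/4\le Q\le6000$ for every $B$.

Now let $B\to-\infty$ within this band. Since $q=Qr^2/(1-Qr)$, eq. (2) forces $r\to0$, and then gives $e^{2B}\sim Qr^3$ and $K\sim-r$. Also $A\sim2Q$. Therefore
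$$-2^{1/3}\le\liminf_{B\to-\infty}\frac{K_-}{e^{2B/3}}\le\limsup_{B\to-\infty}\frac{K_+}{e^{2B/3}}\le-6000^{-1/3}.\tag{4}$$
By eq. (9) below, the fraction of covered sites at the transition is also of exact order $e^{2B/3}$. This is the scaling suggested by mean-field reasoning of the Onsager type [3, 8].

Re-entrance follows as well. Along the curve $Q=6000$, as $r$ grows from $0$ to $1/24000$, $K$ moves continuously from $0$ to below $-1/36000$, while $B$ stays negative. Fix any $K$ with $-1/36000\le K<0$. The model is disordered for very negative $B$, where $Q\to0$. It is ordered at some larger $B<0$, and it is disordered again at $B=0$ [5].

At the other end, $B\to+\infty$, statement (III) shows that $M^*$ passes any given level between $0$ and $1$ within a bounded distance of the line $K=2B$.

The proofs use three elementary facts. First, given all other bonds, a bond is empty if an occupied perpendicular bond touches it. Otherwise it is occupied with odds $a^2e^{-2Bk}$, where $k\le2$ is the number of its occupied collinear neighbors. These odds are bounded, so all rods are finite almost surely in every Gibbs state.

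Second, the probability that given disjoint tiles occur equals the product of their weights times the probability that all their sites are vacant. A Gibbs state is therefore determined by the law of its vacancies.

Third, order the configurations by calling one larger when its set of horizontal bonds is larger and its set of vertical bonds is smaller. For $B\le0$ the above odds make the model attractive in this order. The standard consequences of Holley's inequality [9] then give a largest and a smallest Gibbs state, $\mu^+$ and $\mu^-$. They are extremal and translation invariant, they are exchanged by a quarter turn, and they admit an ordered coupling. The Gibbs state is unique if and only if they coincide. If they differ, their bond densities differ, and so $M>0$ in $\mu^+$.

We begin the proof of (I) with the case $B\le0$, $A<1$, using a Dobrushin-type contraction for whole rows. Let $c(k)$ be the mean number of covered sites in an isolated row of $k$ sites, with $c(0)=0$. We claim that
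$$0\le c(i+j+1)-c(i)-c(j)\le A\qquad(i,j\ge0).\tag{5}$$
The row is attractive, so conditioning site $i+1$ to be vacant lowers the mean coverage. This is the left inequality, and it shows that $c$ is nondecreasing.

For the right inequality, condition on the tile containing site $i+1$. If it is a vacancy, the mean coverage is $c(i)+c(j)$. If it is a rod of $n$ sites, the mean coverage is at most $n+c(i)+c(j)$. The difference in (5) is thus at most the mean size of the rod covering that site, counted as $0$ if there is none. This size is an increasing function of the bonds, and the finite row is the infinite chain conditioned on two empty bonds. The mean is therefore at most its value in the infinite chain, where rods have density $\rho r$:
$$\rho r\sum_{n\ge2}n^2\,r(1-r)^{n-2}=\rho\Bigl(r+1+\frac2r\Bigr)=A.\tag{6}$$
This proves (5).

Take a horizontal segment $I$ of $n$ sites in the plane. For $O\subset I$, let $G(O)$ be the sum of $c(k)$ over the lengths $k$ of the components of $I\setminus O$. By (5),
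$$0\le G(O)-G(O')\le A\,|O'\setminus O|\qquad\text{for }O\subset O'.\tag{7}$$
In a translation-invariant Gibbs state, let $\theta_h$ and $\theta_v$ be the probabilities that a site is covered by a horizontal and by a vertical rod. Let $O$ now be the set of sites of $I$ covered by vertical rods. Let $X$ be the set of sites of $I$ covered by horizontal rods that stick out of $I$. Rods are finite, so $\langle|X|\rangle=o(n)$.

Given $O$ and $X$, the remaining pieces of $I$ are distributed as isolated rows. The conditional mean horizontal coverage of $I$ is thus $|X|+G(O\cup X)$, and (7) yields
$$\theta_h=\lim_{n\to\infty}\frac1n\langle G(O)\rangle.\tag{8}$$
Apply this to $\mu^\pm$ in an ordered coupling, where $O^+\subset O^-$. By symmetry $\Delta\equiv\theta_h^+-\theta_h^-=\theta_v^--\theta_v^+\ge0$, and (7) and (8) give $\Delta\le A\Delta$. If $A<1$, then $\Delta=0$. The coupled configurations then have the same vacancies, so $\mu^+=\mu^-$.

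For any value of $A$, comparison of $G(O)$ with $G(\emptyset)$ gives $\theta-A\theta_v\le\theta_h\le\theta$, where $\theta=\lim c(n)/n=\rho(1+r)$. The same holds with $h$ and $v$ exchanged. Hence for $B\le0$,
$$\frac{2\rho}{1+A}\le\theta_h+\theta_v\le4\rho.\tag{9}$$
In the transition band $A$ is bounded and $\rho=Qr$, which gives the order of the coverage stated after (4).

Next we treat $K<-\ln2$, that is, $2b<1$, by extending the zero-free half-plane of Heilmann and Lieb [10] from dimers to rods. Let $Z_\Lambda$ be the partition function of tilings of a finite set $\Lambda$, where a vacancy at $v$ has a complex weight $m_v$. We claim that
$$Z_\Lambda\ne0\qquad\text{if }\ \mathrm{Re}\,m_v>2b\ \text{ for all }v.\tag{10}$$
We use Asano contraction, as Ruelle did for counting subgraphs [11]. His lemma concerns a closed set $C\subset\mathbb C$ with $0\notin C$. If $c_0+c_1x+c_2y+c_3xy\ne0$ for all $x,y\notin C$, then $c_0+c_3z\ne0$ for all $z\notin-C\cdot C$.

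Choose $\delta>0$ with $\mathrm{Re}\,m_v>2b(1+\delta)$ for all $v$, and take
$$C=\{x:\ 2a\,\mathrm{Re}\,x\le b(|x|^2-1-\delta)\}.$$
This set does not contain $0$. Attach a variable to each half-bond, and to each site the polynomial
$$P_v=m_v+a(x_1+x_2+x_3+x_4)+b(x_1x_3+x_2x_4).\tag{11}$$
If no $x_i$ lies in $C$, then
$$\mathrm{Re}\,P_v>\mathrm{Re}\,m_v-2b(1+\delta)+\frac b2\sum_i|x_i|^2-b\bigl(|x_1x_3|+|x_2x_4|\bigr)>0.$$
Moreover $1\notin-C\cdot C$. Indeed, suppose $x$ and $-1/x$ both lie in $C$. Adding the inequality for $x$ to $|x|^2$ times that for $-1/x$ gives $0\le-b\delta(1+|x|^2)$, which is false.

In $\prod_vP_v$, set to zero the variables of bonds leaving $\Lambda$, and contract the two variables of each other bond with $z=1$. The result is $Z_\Lambda$, so (10) follows from the lemma.

As a function of $m_v$, $Z_\Lambda$ is linear with leading coefficient $Z_{\Lambda\setminus v}$, and by (10) its zero has real part at most $2b$. Setting all $m_v=m$ and removing sites one at a time, we obtain
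$$|Z_{\Lambda\setminus S}/Z_\Lambda|\le(\mathrm{Re}\,m-2b)^{-|S|}\qquad(S\subset\Lambda,\ \mathrm{Re}\,m>2b).\tag{12}$$
For large real $m$, the model has weights $a/m$ and $b/m$ after normalization, and satisfies $B<0$ and $A<1$. Its Gibbs state is then unique. So for such $m$ the ratio in (12) has one and the same limit along every sequence of finite sets that eventually contain each site. By Vitali's theorem this remains true throughout $\mathrm{Re}\,m>2b$. In particular it holds at $m=1$, where the ratio is the probability that $S$ is vacant.

In any Gibbs state, condition on the rods that cross the boundary of a large box. The rest of the box is tiled with free boundary conditions. Since rods are finite, this remainder eventually contains each site as the box grows. All Gibbs states thus have the same law of vacancies, and they coincide.

It remains to check the first assertion of (I). For $B\le0$ it follows from $A<4Q$. If $B\ge0$ and $K\ge-\ln2$, then $q\ge1-r\ge(1-q)/2$, so $q\ge1/3$ and $Q\ge q/(1+q)\ge1/4$. Thus for $B\ge0$ the condition $Q<1/4$ implies $K<-\ln2$. This completes the proof of (I).

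Let us turn to the ordered phase, and put the model on an $N\times N$ torus with $N$ even. Consider a reflection whose axes bisect bonds. Once the bisected bonds are fixed, the two halves are independent and have mirror-image laws, so the measure is reflection positive.

The chessboard estimate [12] then gives the following. Divide the torus into equal rectangular cells, an even number in each direction. Let $E$ be an event for the bonds touching one cell, and copy it to all cells by reflections. Let $\|E\|_N$ be the probability that all copies occur, raised to the power $1/(\text{number of cells})$. Then $\|\cdot\|_N$ is monotone and subadditive, and the copies in any $k$ given cells occur with probability at most $\|E\|_N^k$.

We write $\|E\|=\limsup_N\|E\|_N$, and take a limit point $\mu$ of the torus measures, using only sizes compatible with the cells. The measure $\mu$ is a Gibbs state with all the lattice symmetries, and it obeys the same bound with $\|E\|^k$.

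To estimate $\|E\|$, divide each vertex weight by $\kappa$. A vacancy and a rod of $n$ sites then have the weights
$$w=1-q,\qquad w=qr(1-r)^{n-2}.\tag{13}$$
The normalized partition function is at least $1$, since horizontal rods alone contribute $\kappa^{-N^2}(\mathrm{tr}\,T^N)^N$. Emptying the $2N$ bonds on two seams opens the torus into a square. This only shortens rods, and it costs a factor $e^{O(N)}$ that does not affect $\|E\|$.

On the square we use an inequality of Kraft's type. Say that a tile starts at its leftmost or lowest site. Suppose that a family of allowed tiles and numbers $s_y>0$ satisfy
$$\sum_{R\text{ starting at }v}w(R)\prod_{y\in R}s_y^{-1}\le1\qquad\text{for every }v.\tag{14}$$
Then the allowed tilings of any finite set have total weight at most the product of $s_y$ over that set. This follows by induction on the size of the set, because its lexicographically first site must start a tile.

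Suppose first that $B\ge0$ and $r\le1/600$. Here single-site cells suffice, in the spirit of the remark in ref. 4. If no vertex is straight, only vacancies and dimers occur. Since $1-q\le r$, condition (14) holds with the constant $s=1.5\sqrt r<1/16$, because $r/s+2r/s^2<1$. Hence $k$ given vertices are all non-straight with $\mu$-probability at most $s^k$.

Allowing diagonal steps, there are at most $8\cdot7^{n-2}$ self-avoiding paths of $n$ sites from a given site, and at most $n7^n$ circuits of $n$ sites around the origin. Almost surely, therefore, the non-straight vertices contain no infinite path and only finitely many such circuits. By planar duality the straight vertices form exactly one infinite nearest-neighbor cluster. The origin misses it with probability at most
$$s+\sum_{n\ge4}n(7s)^n\le6s.\tag{15}$$

Adjacent straight vertices have the same direction. By symmetry the infinite cluster is horizontal with probability $1/2$. Conditioning on this translation-invariant tail event gives a translation-invariant Gibbs state, in which the origin is a horizontal straight vertex with probability at least $1-6s$. Thus
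$$M^*\ge1-12s=1-18\sqrt r>0.\tag{16}$$
We have $r\le1/Q$, and for $B\ge0$ also $e^{K-2B}=(1-r)^2/(qr)\le1/r$. As $e^{6.4}>600$, this proves (II) for $B\ge0$ and the lower bound in (III).

Now let $B\le0$ and $Q\ge6000$. Most sites may be vacant, so the order must be detected on a larger scale. We use rods that cross blocks, an idea taken from the chessboard arguments of Hadas and Peled and of He for other hard-core models [13]. Inequality (14) makes the estimates uniform in the density. Put
$$L=\Bigl\lfloor\frac1{20r}\Bigr\rfloor,\qquad g=\frac{qr}{q+r}=Qr^2,\qquad t=0.7g,\qquad\tau=0.3g.$$
Since $r\le1/6000$ and $g\le\min(q,r)$, we have
$$0.0498\le Lr\le0.05,\qquad L^2g\ge14.88,\qquad e^{2Lt}<1.08.\tag{17}$$
Divide the lattice into $L\times L$ blocks. Call a block H if one of its rows consists of horizontal straight vertices, V if one of its columns consists of vertical straight vertices, and U otherwise. No block is both H and V.

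Consider a cell made of two blocks side by side, and the event HV that the left one is H and the right one is V. Its copies form vertical stripes of width $2L$, alternately of H blocks and of V blocks. The straight vertices of a rod cannot fill a column of an H block or a row of a V block. Hence a vertical rod in an H stripe has at most $2L$ sites. A horizontal rod has at most $2L$ sites in H stripes. It has at most $3L$ sites in all if it starts in an H stripe, and at most $4L$ if it starts in a V stripe.

Take $s_y=e^{-t}$ in H stripes and $s_y=(1-\tau)^{-1}$ in V stripes. At a site of an H stripe, the sum in (14) is at most
$$(1-q)e^{t}+5Lqr\,e^{2Lt}\le(1-0.3q)+0.27q<1,\tag{18}$$
where we used $e^t\le(1-0.7q)^{-1}$. At a site of a V stripe, the vacancy and the vertical rods of all lengths contribute at most
$$(1-q)(1-\tau)+\frac{qr(1-\tau)^2}{r+\tau-r\tau}
=(1-\tau)\Bigl(1-\frac{q\tau}{r+\tau-r\tau}\Bigr)
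\le1-\frac{\tau(q+r)}{r+\tau}\le1-\frac{3q}{13}.\tag{19}$$
The last step uses $\tau(q+r)=0.3qr$ and $\tau\le0.3r$. The horizontal rods add at most $4Lqr\,e^{2Lt}\le0.216q<3q/13$. So (14) holds at every site, and
$$\|\mathrm{HV}\|\le e^{-tL^2}(1-\tau)^{-L^2}\le e^{-0.399L^2g}<e^{-5.9}.\tag{20}$$
By symmetry the same bound holds for the opposite order and for vertical pairs.

If all blocks are U, every rod has at most $2L$ sites. Then (18) applies with $s_y=e^{-t}$ everywhere, so $\|\mathrm U\|\le e^{-tL^2}<e^{-5.9}$ for cells of one block. For cells of two blocks, the event that a specified block is U obeys the same bound, by the chessboard estimate for single blocks.

Call a pair of adjacent blocks bad unless both are H or both are V. By subadditivity, this event has norm at most $\varepsilon=4e^{-5.9}<3^{-4}$. The adjacent pairs fall into four families, each of which divides the plane into cells. Among any $n$ pairs, at least $n/4$ belong to one family. Therefore $n$ given pairs are all bad with probability at most $\varepsilon^{n/4}$.

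The dual of the block lattice has at most $4\cdot3^{n-1}$ self-avoiding paths of $n$ steps from a given point, and $3\varepsilon^{1/4}<1$. Almost surely there is no infinite dual path of bad pairs, and only finitely many bad dual circuits surround the origin. By planar duality the remaining pairs form exactly one infinite cluster, which is entirely H or entirely V. These two tail events have probability $1/2$ each, and conditioning on them gives two different Gibbs states. Hence $\mu^+\ne\mu^-$ and $M^*>0$. This completes the proof of (II).

Finally we derive the upper bound in (III). By (I) we may assume $b\ge1/2$. Give horizontal and vertical occupied bonds the extra weights $e^{h}$ and $e^{-h}$, and let $f(h)$ be the limit of $N^{-2}\ln Z$. The variational principle gives $hM^*\le f(h)-f(0)$ for $h>0$.

Reflection positivity persists in this field. A vertex is a vacancy, an end, or one of two kinds of straight vertex, and by subadditivity the four norms add up to at least $1$. A configuration made only of ends is a close packing of dimers. Therefore
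$$e^{f(h)}\le1+2b\cosh h+a\,e^{d(h)},\qquad e^{f(0)}\ge a\,e^{d(0)}.\tag{21}$$
Here $d$ is Kasteleyn's dimer free energy [14],
$$d(h)=\frac1{\pi^2}\int_0^{\pi/2}\!\!\int_0^{\pi/2}\ln\bigl(4e^{2h}\cos^2x+4e^{-2h}\cos^2y\bigr)\,dx\,dy,$$
with $d(0)>0$. The difference $d(h)-d(0)$ is one quarter of the average of $\ln(\cosh2h+\chi\sinh2h)$, where $\chi=(\cos^2x-\cos^2y)/(\cos^2x+\cos^2y)$ has average zero. By Jensen's inequality it is at most $\frac14\ln\cosh2h\le h^2/2$.

Put $u=b/a=e^{(K-2B)/2}$. For $h\le1$ we have $1+2b\cosh h\le5.1b$, so (21) gives
$$M^*\le\frac h2+\frac{5.1u}{h}.\tag{22}$$
If $u\le1/9$, the choice $h=3\sqrt u$ yields $M^*\le3.2\sqrt u$. If $u>1/9$, this bound exceeds $1$ and is trivial. This proves (III).

In conclusion, the order-disorder transition of the straight polymer model lies in the band $1/4\le Q\le6000$ for all values of the parameters. The phase diagram is re-entrant, and as $B\to-\infty$ both $-K$ and the coverage at the transition vanish as $e^{2B/3}$, up to constant factors. The constants are not optimal: the numerical boundary points $(0,-2.25)$ and $(1.334,0)$ of ref. 1 correspond to $Q\approx5.2$ and $Q\approx3.8$. We have not proved that $K_-=K_+$, nor addressed the critical indices. For large $B$ and $-\ln2\le K\ll2B$ we have shown only that $M^*$ is small, and proving that it vanishes there is the natural next problem.
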